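\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{acoro}[athm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\lf}{\mathit{lf}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\too}{\longrightarrow}

\begin{document}
\title{\bfseries Bigelow's conjecture on homological representations\\ of Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
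\maketitle

\begin{abstract}
Bigelow conjectured in 2004 that the irreducible representations of the Iwahori--Hecke algebra of type $A$ can be built, one row of a partition at a time, from the twisted homology of configuration spaces of a punctured disc. We show that this fails, over every field, whenever the parameter is a root of unity of order at least three. We prove that it holds for partitions of $n$ whose first row has length at least $(n-1)/2$, and that this bound cannot be lowered. We also show that the construction does produce every irreducible representation once it is given Specht modules as coefficients.
\end{abstract}

\tableofcontents

\section{Introduction}

Homological representations of the braid groups have been tied to Hecke algebras from the beginning. Lawrence \cite{L90} introduced them in order to give a topological construction of the representations of the Hecke algebra $\cH_n$ indexed by partitions with two rows, and she later treated all partitions \cite{L96}. Her results require the parameter $q$ to be generic.

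When $q$ is a root of unity, $\cH_n$ is in general not semisimple. Dipper and James \cite{DJ86} showed that its irreducible representations are the non-zero quotients $D^\lambda$ of the Specht modules $S^\lambda$ by the radical of a bilinear form. Bigelow \cite{B04} proposed that this form is an intersection form. A representation $V$ of $\cH_m$ defines a local system on the space $C$ of configurations of $m$ points in a disc with $n$ punctures, and he proved that
\[
W(V)=\mathrm{image}\bigl(H_m(C;V)\too H_m^{\lf}(C;V)\bigr)
\]
is a representation of $\cH_n$. He conjectured that $W(D^\mu)\cong D^\lambda$ for all $q\neq1$, where $\mu$ is obtained from $\lambda$ by deleting the first row.

For generic complex $q$ the conjecture follows from Lawrence's work. At roots of unity, Bigelow discussed the partitions $(n)$, $(n-1,1)$ and $(n-2,2)$, the last on the basis of \cite{B03}. For coefficients of rank one, images of the same kind have been used to model $\mathfrak{sl}_2$ conformal blocks \cite{FW,G}. We are not aware of earlier work on the conjecture for higher-rank coefficients at roots of unity.

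Our approach comes from the work of Anghel and Palmer \cite{AP}. They cut the boundary of a surface into two parts and compare the resulting versions of homology. These have dual geometric bases, in which the map from ordinary to locally-finite homology is diagonal, with quantum factorials as entries. They use this to obtain embeddings. We apply it to coefficients of arbitrary rank in a situation where most of the diagonal blocks vanish. What survives is an induced representation of $\cH_n$, in which $W(V)$ can be located.

The results are as follows; precise versions are given in \S\ref{results}.

\begin{thm}[Theorem \ref{A}]
If $q$ has finite order at least $3$, there is a partition $\lambda$ for which $D^\lambda$ is irreducible and $W(D^\mu)$ is not. Hence Bigelow's conjecture is false.
\end{thm}

The failure can only occur when the first row is short.

\begin{thm}[Theorem \ref{B}]
The conjecture is true, for every field and every $q\neq1$, if $\lambda_1\geq(n-1)/2$.
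\end{thm}

One of the counterexamples has $\lambda_1=(n-2)/2$. For the remaining partitions, the remedy is to pass to the irreducible quotient after taking homology.

\begin{thm}[Theorem \ref{C}]
For every field, every $q\neq1$ and every $\lambda$, the module $D^\lambda$ is the image of the natural map $H_m(C;S^\mu)\to H_m^{\lf}(C;(S^\mu)^*)$.
\end{thm}

\section{Results}\label{results}

\begin{notation}
Fix a field $K$ and $q\in K\smallsetminus\{0,1\}$. Let $e\in\{2,3,\dots,\infty\}$ be the multiplicative order of $q$, and put $u=q^{-1}$. The $K$-algebra $\cH_n$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_i+1)(T_i-q)=0$. We work with the generators $t_i=T_i^{-1}$, which satisfy $(t_i+1)(t_i-u)=0$. Modules are finite-dimensional left modules. On the dual $V^*$ of a module, $t_i$ acts by its transpose.

Throughout, $\lambda=(a,\mu)$ is a partition of $n$ with first row $a$, so that $\mu$ is a partition of $m=n-a$. The conjugate of a partition $\nu$ is $\nu'$. We call $\nu$ \emph{$e$-regular} if no part occurs $e$ or more times.
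\end{notation}

\begin{defn}
Let $D$ be the closed unit disc, and let $P=\{p_1,\dots,p_n\}$ be interior points of its vertical diameter, numbered upwards. Let $\partial_-$ and $\partial_+$ be the closed left and right halves of $\partial D$. We use the unordered configuration spaces
\[
C=C_m(D\smallsetminus(P\cup\partial D)),\qquad C^\pm=C_m(D\smallsetminus(P\cup\partial_\mp)).
\]
An $\cH_m$-module $V$ defines a local system on each of them, as the tensor product of two factors. The first is pulled back from $C_m(D)$, and the $j$-th anticlockwise half twist acts on its fibre $V$ by $\tau_j=-t_j$. The second has rank one, and its monodromy is $q^w$, where $w$ is the total winding number around $P$. We denote this local system by $V$ as well.
\end{defn}

The braid group $B_n$ acts on the ordinary and locally-finite homology of these spaces, through the lifts that are the identity over configurations in $\partial D$. Let $W(V)$ be the image of $H_m(C;V)\to H_m^{\lf}(C;V)$. It is an $\cH_n$-module, on which the anticlockwise half twist $\sigma_i\in B_n$ acts as $qt_i$. This is \cite[Theorem 5.1]{B04}, and it is recovered in \S\ref{bases}.

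\begin{conj}[{\cite[Conjecture 6.1]{B04}}]\label{conj}
For every $\lambda=(a,\mu)$, we have $W(D^\mu)\cong D^\lambda$.
\end{conj}

\begin{rmk}
In \cite{B04} the configuration points may lie on $\partial D$, and Borel--Moore homology is taken relative to the boundary; this gives the same groups. It is also assumed there that $K$ has an involution inverting $q$ and that $V$ has an invariant Hermitian form. We do not need this. It does hold for $V=D^\mu$ when $K=\mathbb C$ and $|q|=1$.
\end{rmk}

\begin{athm}\label{A}
Suppose that $3\leq e<\infty$, and let $\lambda=(3,2^{e-1},1^{e-2})$. Then $D^\lambda$ is irreducible and $W(D^\mu)$ is reducible.
\end{athm}

\begin{athm}\label{B}
If $n\geq2m-1$, then $W(D^\mu)\cong D^\lambda$.
\end{athm}

The bilinear form on $S^\mu$ gives a homomorphism $S^\mu\to(S^\mu)^*$, whose image is $D^\mu$.

\begin{athm}\label{C}
Let $\lambda=(a,\mu)$ be any partition.
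\begin{enumerate}
\item If $q\neq-1$, or if $\mu$ is $e$-regular, the image of $H_m(C;S^\mu)\to H_m^{\lf}(C^+;S^\mu)$ is isomorphic to $S^\lambda$.
\item The image of $H_m(C;S^\mu)\to H_m^{\lf}(C;(S^\mu)^*)$ is isomorphic to $D^\lambda$.
\end{enumerate}
\end{athm}

\begin{acoro}\label{D}
Conjecture \ref{conj} holds whenever $S^\mu=D^\mu$, and so whenever $\lambda$ has two rows or $m<e$. For every $e$-regular $\lambda$, the module $D^\lambda$ occurs exactly once as a composition factor of $W(D^\mu)$.
\end{acoro}

\begin{rmk}
For $e=3$, Theorem \ref{A} concerns $\lambda=(3,2,2,1)$, where $n=2m-2$. So the bound in Theorem \ref{B} is optimal as a bound valid for all $q$. We do not classify the partitions with $n\leq2m-2$ for which the conjecture holds, and we do not decide whether there are counterexamples with $q=-1$.
\end{rmk}

\paragraph{Outline of the paper.}
The algebra that we need is collected in \S\ref{specht}. In \S\ref{bases} we express $W(V)$ in terms of two submodules $Z(V)$ and $N(V)$ of an induced module. Elements of $Z(V)$ are constructed in \S\ref{cycles}. Elements of $N(V)$ are constructed in \S\ref{factorials}, where we prove Theorem \ref{C} and Corollary \ref{D}. Theorem \ref{B} is proven in \S\ref{chess} and Theorem \ref{A} in \S\ref{counter}.

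\section{Specht modules and induction}\label{specht}

\subsection{Background.}
For $w\in\mathfrak S_n$, let $t_w$ be the product of the $t_i$ along a reduced word. For a composition $\nu$, let $\cH_\nu$ be the Young subalgebra, and put
\[
x_\nu=\sum_{w\in\mathfrak S_\nu}t_w,\qquad y_\nu=\sum_{w\in\mathfrak S_\nu}(-q)^{\ell(w)}t_w .
\]
The generators of $\cH_\nu$ multiply $x_\nu$ by $u$ and $y_\nu$ by $-1$. We write $x_k$ for the element $x_{(k)}\in\cH_k$.

Let $M^\nu$ be induced from the one-dimensional $\cH_\nu$-module $t_i\mapsto u$, and let $1_\nu$ be its generator. It has a basis $t_w1_\nu$, indexed by the minimal coset representatives. Declaring this basis orthogonal, with squares $u^{\ell(w)}$, gives a symmetric form that is \emph{contravariant}: each $t_i$ is self-adjoint. We use the following facts, in which $\nu$ is a partition.

\begin{enumerate}
\item[(H1)] $\cH_n$ is a Frobenius algebra. Hence every module embeds in a free module of finite rank.

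\item[(H2)] \cite[\S\S4, 6, 7]{DJ86} The space $y_{\nu'}M^\nu$ is a line $Kz_\nu$. By definition, $S^\nu=\cH_nz_\nu$ and $D^\nu=S^\nu/(S^\nu\cap S^{\nu\perp})$. We have $D^\nu\neq0$ exactly when $\nu$ is $e$-regular, and these modules form a complete list of the irreducible modules. In that case $D^\nu$ is the head of $S^\nu$, and every other composition factor of $S^\nu$ has a label that strictly dominates $\nu$.

\item[(H3)] (Kernel intersection theorem, \cite[Theorem 7.5]{DJ86}, in its adjoint form.) The submodule $S^{\nu\perp}\subseteq M^\nu$ is generated by the vectors $g_{d,k}=\sum_wt_w1_\nu$, for $d\geq1$ and $1\leq k\leq\nu_{d+1}$. Here $w$ runs over the minimal coset representatives for $\mathfrak S_{\nu_d+k}/(\mathfrak S_{\nu_d}\times\mathfrak S_k)$, acting on the letters of the $d$-th row and the first $k$ letters of the next row.
\end{enumerate}

Using $T_i$ and $q$ in place of $t_i$ and $u$ only rescales $y_{\nu'}$, so it gives the same modules $S^\nu$ and $D^\nu$.

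If $D^\nu\neq0$, some $s\in S^\nu$ pairs non-trivially with $z_\nu$. Since $z_\nu\in y_{\nu'}M^\nu$ and $y_{\nu'}$ is self-adjoint, $y_{\nu'}s\neq0$. Thus
\begin{equation}\label{regular}
y_{\nu'}S^\nu=Kz_\nu\quad\text{and}\quad\dim y_{\nu'}D^\nu=1\qquad\text{if $\nu$ is $e$-regular.}
\end{equation}

\subsection{Induced modules.}
For an $\cH_m$-module $V$, let $M(V)=M_{m,n}(V)$ be the direct sum of one copy $\{[S;v]\mid v\in V\}$ of $V$ for each $m$-element subset $S\subseteq\{1,\dots,n\}$. Writing $\bar S$ for the result of exchanging $i$ and $i+1$, set
\begin{equation}\label{action}
t_i[S;v]=\begin{cases}
u[S;v]& i,i+1\notin S,\\
[S;t_cv]& i,i+1\in S,\text{ and $i$ is the $c$-th element of $S$},\\
[\bar S;v]& i\notin S,\ i+1\in S,\\
(u-1)[S;v]+u[\bar S;v]& i\in S,\ i+1\notin S.
\end{cases}
\end{equation}
This is the module induced from $\cH_a\otimes\cH_m$, where the first factor acts by $t_i\mapsto u$ and $1\otimes v=[\{a+1,\dots,n\};v]$. It has a perfect contravariant pairing with $M(V^*)$, given by
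\begin{equation}\label{pairing}
\langle[S;v],[S';f]\rangle=\delta_{S,S'}\,u^{\ell(S)}f(v),\qquad\ell(S)=\#\{i<j\mid i\in S,\ j\notin S\}.
\end{equation}
We have $M(M^\mu)=M^\lambda$, compatibly with the forms.

\begin{defn}\label{kappa}
Divide $\{1,\dots,n\}$ into $a$ consecutive \emph{blocks}, of sizes $\lambda'_1,\dots,\lambda'_a$. Call $S$ \emph{admissible} if it omits exactly one element of each block. In this case let $r(S)$ be the number of elements of $S$ that lie below the omitted element of their block. For $v\in V$, put
\[
\kappa(v)=\sum_{S\text{ admissible}}(-q)^{r(S)}[S;v].
\]
\end{defn}

\begin{defn}
For $1\leq k\leq m$ and $v\in V$, put $S_k=\{a+k+1,\dots,n\}$ and
\[
g_k(v)=\sum_{I\subseteq\{1,\dots,a+k\},\ |I|=k}[I\cup S_k;v].
\]
\end{defn}

\begin{lem}\label{algebra}
We have $y_{\lambda'}M(V)=\kappa(y_{\mu'}V)$. The submodule $S^\lambda\subseteq M^\lambda$ is generated by $\kappa(z_\mu)$, and so lies in $M(S^\mu)$. Its annihilator in $M((S^\mu)^*)$ is generated by the vectors $g_k(f)$ for $1\leq k\leq\mu_1$, where $f=\langle1_\mu,-\rangle$.
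\end{lem}

\begin{proof}
By \eqref{action}, each $[S;v]$ equals $t_w[S^0;v]$ for some $w\in\mathfrak S_{\lambda'}$, where the omitted elements of $S^0$ are at the bottom of their blocks. Also $y_{\lambda'}t_w=\pm y_{\lambda'}$.

If $S^0$ omits two elements $i,i+1$ of one block, then $[S^0;v]$ is killed by $1-qt_i$, which is a right factor of $y_{\lambda'}$. Otherwise $S^0$ is admissible, since there are $a$ blocks and $a$ omitted elements. Decomposing $\mathfrak S_{\lambda'}$ into cosets of the stabiliser of $S^0$ then gives $y_{\lambda'}[S^0;v]=\kappa(y_{\mu'}v)$. This proves the first claim, and the second is the case $V=M^\mu$.

The annihilator is the image of $S^{\lambda\perp}$ under the surjection $M(M^\mu)\to M((S^\mu)^*)$. In (H3), the generators with $d\geq2$ lie in $M(S^{\mu\perp})$ and map to zero, while $g_{1,k}=g_k(1_\mu)$.
\end{proof}

For $1\leq j\leq m$ and $|S|=m-j$, define
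\begin{equation}\label{Phi}
\Phi_j[S;v]=\sum_{i\notin S}[S\cup\{i\};\,t_{j+c-1}\cdots t_{j+1}t_jv],\qquad c=\#\{s\in S\mid s<i\}.
\end{equation}
This is a map $M_{m-j,n}(V)\to M_{m-j+1,n}(V)$. In the source, $V$ is a module over the subalgebra generated by $t_{j+1},\dots,t_{m-1}$, and in the target over that generated by $t_j,\dots,t_{m-1}$.

\section{Bases and duality}\label{bases}

\subsection{Cells.}
We trivialise the first factor of the local system over the configurations with distinct heights, numbering the points upwards. We trivialise the second factor away from the horizontal segments that join the punctures to $\partial_+$. Parallel transport is then described by two rules:
\begin{itemize}
\item if the $j$-th point rises past the next one, passing to the right of it, we apply $\tau_j$;
\item if a point rises past a puncture, we multiply by $q$ when it passes to the right, and by $1$ when it passes to the left.
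\end{itemize}
Products of arcs are oriented by listing the factors in order of height.

The \emph{spoke} $s_i$ is the open horizontal segment from $\partial_-$ to $p_i$. For $\mathbf k\in\mathbb N^n$, let $U_{\mathbf k}$ be the open cell of configurations with $k_i$ points on $s_i$ and no others. On such a cell we regard height as increasing slightly along each spoke.

The complement $\Omega$ of the closed spokes in the interior of $D$ is an open disc. Identify it with $(0,1)\times\mathbb R$ so that the \emph{leaves} $\{x\}\times\mathbb R$ run from the south pole to the north pole. As $x\to1$ they should tend to $\partial_+$. As $x\to0$ they should tend to the path that climbs $\partial_-$, going out along the lower side of each spoke and back along its upper side.

\begin{lem}\label{basis}
The space $\cB(V)=H_m^{\lf}(C^+;V)$ is the direct sum of one copy of $V$ for each cell $U_{\mathbf k}$ with $\sum k_i=m$.
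\end{lem}

\begin{proof}
The union of these cells is closed in $C^+$. Stratify its complement by the number $j\geq1$ of points not on a spoke. Each component of a stratum is the product of a cell with $C_j((-\infty,0]\times\mathbb R)$. By horizontal translation, the latter space is a product with a closed half-line. So the strata have no locally-finite homology, with any local coefficients.
\end{proof}

For versions of this lemma see \cite[Lemma 3.1]{B04}, \cite[\S6.3]{AP} and \cite{Mar}; arguments with a half-line go back to Moriyama \cite{Mo}.

As in \cite{FN,ETW}, we also divide $C$ itself into open cells. A cell is specified by the number of points on each spoke and by the numbers of points on the successive occupied leaves. A cell with $j$ occupied leaves has dimension $m+j$, and the union of the cells of dimension at most $d$ is closed. Hence $H^{\lf}_{m+j}(C;V)$ is the homology in degree $j$ of a cellular complex $\cC_\bullet(V)$, in which $\cC_j(V)$ is a sum of copies of $V$, one for each cell with $j$ occupied leaves. This complex is an exact functor of $V$. We have $\cC_0(V)=\cB(V)$, and the restriction map $\cB(V)\to H_m^{\lf}(C;V)$ is the quotient by the boundaries.

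\subsection{The action of the braid group.}
Consider two points, moving on two parallel copies of a spoke, with coefficient $v$. Pushing the copies together cuts this square into two triangles, according to which point is on the left. They cover the cell of two points on the spoke with opposite orientations. On one of them the lower point is on the right, and must rise past the other point. The result is therefore that cell, with coefficient
\begin{equation}\label{double}
(1-\tau)v,
\end{equation}
where $\tau$ is the monodromy of the anticlockwise exchange of the two points.

A \emph{hairpin} around $s_i$ is an arc that leaves $\partial_-$ below $s_i$, goes round $p_i$ and returns above $s_i$. The following calculation is the one underlying \cite[Theorem 5.1]{B04}.

\begin{lem}\label{hairpin}
Consider a class in $\cB(V)$ given by a product of disjoint arcs, one of which is a hairpin $h$ around $s_i$. If $h$ encloses no other factor, it may be replaced by $(1-q)s_i$. If it encloses the factor $s_i$ and no other, the class is zero.
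\end{lem}

\begin{proof}
Collapse $h$ onto $s_i$. In the first case its two halves contribute $1$ and $-q$. In the second case, the lower half contributes $(1-\tau)v$, by \eqref{double}. On the upper half the coefficient has become $q\tau v$. Its direction and the order of the two factors have both been reversed, so it contributes $(1-\tau)q\tau v$. The sum is $(1-\tau)(1+q\tau)v$, which vanishes by the quadratic relation.
\end{proof}

We embed $M(V)$ in $\cB(V)$ by sending $[S;v]$ to the product of the spokes $s_i$, $i\in S$, with coefficient $q^{\Sigma S}v$, where $\Sigma S=\sum_{i\in S}i$.

More generally, for $|S|=m-j$, let $\Gamma_j[S;v]\in\cB(V)$ be the class of the product of these spokes with $j$ distinct leaves. Its orientation and its coefficient $q^{\Sigma S}v$ are specified at a configuration in which the $j$ points on the leaves lie below all spokes, with heights decreasing from left to right.

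\begin{prop}\label{braid}
The subspace $M(V)\subseteq\cB(V)$ is invariant under $B_n$, and $\sigma_i$ acts on it as $qt_i$. The maps $\Phi_j$ are $\cH_n$-linear, and
\begin{equation}\label{leaf}
\Gamma_j=(u-1)\,\Gamma_{j-1}\Phi_j .
\end{equation}
\end{prop}

\begin{proof}
The twist $\sigma_i$ takes $s_{i+1}$ to an arc isotopic to $s_i$. It takes $s_i$ to an arc that passes below and to the right of $p_i$ and ends at $p_{i+1}$. This arc is homologous to a hairpin around $s_i$ followed by $s_{i+1}$.

By Lemma \ref{hairpin}, if only $s_i$ is occupied then it is sent to $(1-q)s_i+qs_{i+1}$. If both spokes are occupied, the hairpin contributes nothing. In the remaining term the coefficient is multiplied by $q\tau_c$ and two factors are transposed, which gives $qt_c$. After the normalisation by $q^{\Sigma S}$, these are the formulas \eqref{action} multiplied by $q$.

For \eqref{leaf}, push the leftmost leaf to the left. It becomes a sum of hairpins, one around each spoke, and those around occupied spokes contribute nothing. For $i\notin S$, the moving point has risen to the right of $i-1$ punctures and $c$ points. So the coefficient is multiplied by $(1-q)q^{i-1}\tau_{j+c-1}\cdots\tau_j$, and reordering the factors gives the sign $(-1)^c$. Renormalising gives \eqref{leaf}.

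Finally, leaves close to $\partial_+$ are fixed by $B_n$, so $\Gamma_1=(u-1)\Phi_1$ is equivariant. The map $\Phi_j$ is the map $\Phi_1$ for the subalgebra generated by $t_j,\dots,t_{m-1}$.
\end{proof}

\subsection{The pairing.}
\begin{defn}
Let $Z(V)$ be the image of $H_m(C;V)\to\cB(V)$. Let $N(V)$ be the kernel of the restriction map $M(V)\to H_m^{\lf}(C;V)$. Both are $B_n$-invariant and natural in $V$.
\end{defn}

\begin{prop}\label{duality}
We have $Z(V)\subseteq M(V)$, and $Z(V)=N(V^*)^\perp$ under the pairing \eqref{pairing}. In particular,
\[
W(V)\cong Z(V)/(Z(V)\cap N(V)),\qquad N(V)=Z(V^*)^\perp .
\]
\end{prop}

\begin{proof}
We follow \cite[\S\S3--4]{AP}. Put $\cA(V)=H_m(C^-,\partial C^-;V)$. The map defining $W(V)$ factors as
\[
H_m(C;V)\too\cA(V)\overset{\iota}{\too}\cB(V)\too H_m^{\lf}(C;V).
\]
By Poincar\'e--Lefschetz duality, $\cA(V)$ is dual to the locally-finite homology of $C^-$ with coefficients in the dual local system. Reflection in the vertical diameter identifies the latter with $\cB(V^*)$. Since the reflection inverts each $\sigma_i$, we obtain a perfect pairing of $\cA(V)$ with $\cB(V^*)$ for which each $\sigma_i$ is self-adjoint. By naturality of duality, the image of $H_m(C;V)$ in $\cA(V)$ is the annihilator of the kernel $R$ of $\cB(V^*)\to H_m^{\lf}(C;V^*)$.

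Let $A_{\mathbf k}$ be the product of $k_i$ nested hairpins around $s_i$, for all $i$. It meets the reflection of $U_{\mathbf k}$ transversely in one point, and misses the reflections of the other cells $U_{\mathbf k'}$. So $\cA(V)$ is the sum of one copy of $V$ for each $A_{\mathbf k}$, and the pairing is block diagonal.

By Lemma \ref{hairpin}, applied to the innermost hairpins, $\iota$ kills the summands in which some $k_i\geq2$. It maps each of the others isomorphically onto the corresponding summand of $M(V)$. Hence $\iota$ has image $M(V)$, and its kernel is the annihilator of $M(V^*)$.

The pairing therefore descends to a perfect contravariant pairing of $M(V)$ with $M(V^*)$. It is diagonal in $S$, and on each summand it is a scalar multiple of evaluation. Contravariance determines the ratios of these scalars, so it is a non-zero multiple of \eqref{pairing}.

Thus $Z(V)$ consists of the functionals on $M(V^*)$ that extend to functionals on $\cB(V^*)$ vanishing on $R$. These are the functionals that vanish on $R\cap M(V^*)=N(V^*)$.
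\end{proof}

\section{Compact cycles}\label{cycles}

In this section we make certain locally-finite cycles compact. We use the classical method of attaching small loops at the ends of an interval, with an additional correction wherever two points approach the same puncture.

\begin{prop}\label{compact}
We have $\kappa(v)\in Z(V)$ in each of the following cases:
\begin{enumerate}
\item $v\in y_{\mu'}V$;
\item $q\neq-1$, and $t_jv=-v$ for every generator $t_j$ of $\cH_{\mu'}$.
\end{enumerate}
\end{prop}

\begin{proof}
Join each two consecutive punctures in the same block (Definition \ref{kappa}) by an open vertical segment. This gives $m$ segments; let $Q$ be their product. Call $j$ a \emph{junction} if the $j$-th and $(j+1)$-st segments end at a common puncture. The junctions index the generators of $\cH_{\mu'}$, so in both cases $\tau_jv=v$ at every junction.

\emph{Step 1: the class of $Q$.} The segment from $p_i$ to $p_{i+1}$ is homologous to $s_{i+1}-s_i$. Expand the product $Q$, with coefficient $v$, accordingly. The terms with two points on one spoke vanish, by \eqref{double}. The others are indexed by the admissible sets $S$ and have sign $(-1)^{r(S)}$.Since $\Sigma S+r(S)$ is constant on admissible sets, the class of $Q$ in $\cB(V)$ is a non-zero multiple of $\kappa(v)$. It remains to represent it by a compact cycle.

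\emph{Step 2: coefficients.} There are vectors $v_J\in V$, indexed by the sets $J$ of pairwise non-consecutive junctions, such that
\begin{equation}\label{divide}
v_\varnothing=v,\qquad(1+q\tau_j)v_J=v_{J\smallsetminus j}\quad\text{for }j\in J.
\end{equation}
In case 2, take $v_J=(1+q)^{-|J|}v$. In case 1, write $v=y_{\mu'}v'$ and take $v_J=\sum(-q)^{\ell(w)}t_wv'$. Here $w$ runs over the minimal representatives of the cosets $\mathfrak S_Jw$ in $\mathfrak S_{\mu'}$, and $\mathfrak S_J$ is generated by the transpositions $(j,j+1)$ with $j\in J$.

\emph{Step 3: local chains.} Let $\Delta$ be a small closed disc around a puncture $p$, with lowest point $b^-$ and highest point $b^+$. Take a loop based at $b^\pm$ that goes once round $p$ and otherwise stays in the interior of $\Delta$. It has monodromy $q\neq1$, so a multiple $c^\pm$ of it has boundary $b^\pm$. Then
\[
\gamma=c^-\times b^+-b^-\times c^+
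\]
is a $1$-cycle in $C_2(\Delta\smallsetminus p)$. We take its coefficients in the commutative algebra $\cH_2$.

The fundamental group of this space is $\langle s,x\mid sxsx=xsxs\rangle$, with $s$ acting by $\tau$ and $x$ by $q$. Since $q-1$ is invertible, a $1$-cycle in the presentation complex is determined by its coefficient of $s$. For the boundary of the $2$-cell, this coefficient is $(1-q)(1+q\tau)$. So the first homology is killed by $1+q\tau$, and we may choose a compact $2$-chain $d$ with
\[
\partial d=(1+q\tau)\gamma .
\]

\emph{Step 4: gluing.} Replace each segment by the cycle $c^++I-c^-$. Here $I$ is the part of the segment outside the small discs, $c^+$ lies in the disc at its lower end, and $c^-$ lies in the disc at its upper end. Formally expand the product of these $m$ cycles.

For each term, let $J$ be the set of junctions at which two factors lie in the same disc. No two of these are consecutive. At each $j\in J$, replace the pair of factors $(-c^-)\times c^+$ by $d$, and give the term the coefficient $v_J$. This makes sense because the operators $\tau_j$, $j\in J$, commute. The sum is a compact chain $z$ in $C$.

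The formal boundary of $(-c^-)\times c^+$ is $\gamma$. By \eqref{divide}, the boundary of the $j$-th factor $d$, with coefficient $v_J$, is $\gamma$ with coefficient $v_{J\smallsetminus j}$. This is the coefficient of the neighbouring terms, in which one of the two factors is an interval $I$. All other faces are shared by two terms with the same $J$. So the faces cancel in pairs, as they do in a product of cycles, and $\partial z=0$.

Finally, $z$ agrees with $Q$ on the open set of configurations that avoid the small discs. Restriction from $C^+$ to the corresponding open subset is an isomorphism on $H_m^{\lf}$, by Lemma \ref{basis} with shortened spokes. Hence $z$ and $Q$ have the same class in $\cB(V)$.
\end{proof}

\section{Quantum factorials and Specht coefficients}\label{factorials}

The next proof uses the quantum factorial relation of \cite[\S4]{AP}, with the factorial replaced by the operator $x_k$.

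\begin{prop}\label{garnir}
Let $v\in V$ satisfy $t_iv=uv$ for all $i<k$. Then $g_k(v)\in N(V)$. Moreover, if $V$ is contained in a free $\cH_m$-module $F$, then $g_k(v)$ lies in the image of $\Phi_1\colon M_{m-1,n}(F)\to M(F)$.
\end{prop}

\begin{proof}
Choose such an $F$, using (H1). It is free over $\cH_k$, so $v=x_kv'$ for some $v'\in F$. We have
\[
x_k=(1+t_1+t_2t_1+\dots+t_{k-1}\cdots t_1)\cdots(1+t_{k-2}+t_{k-1}t_{k-2})(1+t_{k-1}).
\]
Every $i\notin S_k$ lies below $S_k$, so \eqref{Phi} gives
\[
\Phi_1\cdots\Phi_k[S_k;v']=g_k(x_kv')=g_k(v).
\]
This proves the second claim. By \eqref{leaf}, it also shows that $\Gamma_k[S_k;v']=(u-1)^kg_k(v)$.

Now push the $k$ leaves in $\Gamma_k[S_k;v']$ together. Their product is cut into $k!$ simplices, according to the order of the points along the leaf. The simplex indexed by $w\in\mathfrak S_k$ has sign $(-1)^{\ell(w)}$. Its transport is the positive permutation braid of $w$, since at each exchange the rising point is on the right. Altogether we obtain the cell of $k$ points on one leaf, times the spokes of $S_k$, with coefficient a non-zero multiple of $x_kv'=v$.

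This last class is defined over $V$, and $\cB(V)\to\cB(F)$ is injective by Lemma \ref{basis}. So it is a non-zero multiple of $g_k(v)$ in $\cB(V)$. It vanishes in $H_m^{\lf}(C;V)$, since the leaf can be pushed to $\partial_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{algebra} and Proposition \ref{garnir}, $N((S^\mu)^*)$ contains the annihilator of $S^\lambda$. Thus $Z(S^\mu)\subseteq S^\lambda$, by Proposition \ref{duality}.

If $q\neq-1$, case 2 of Proposition \ref{compact} applies to $z_\mu\in S^\mu$. If $\mu$ is $e$-regular, case 1 applies, by \eqref{regular}. In either case $Z(S^\mu)$ contains the generator $\kappa(z_\mu)$ of $S^\lambda$. So $Z(S^\mu)=S^\lambda$, which is part 1.

For part 2, suppose first that $\mu$ is $e$-regular. The image in question is that of $Z(S^\mu)=S^\lambda$ in
\[
M((S^\mu)^*)/N((S^\mu)^*)=Z(S^\mu)^*=(S^\lambda)^* .
\]
This map is given by the bilinear form of $M^\lambda$, so its image is $D^\lambda$. If $\mu$ is not $e$-regular, then neither is $\lambda$. In this case both $D^\lambda$ and the map $S^\mu\to(S^\mu)^*$ are zero.
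\end{proof}

\begin{notation}\label{Y}
For $e$-regular $\mu$, let $Y\subseteq M(D^\mu)$ be the image of $S^\lambda\subseteq M(S^\mu)$. We identify $D^\mu$ with its dual by means of its form. The resulting form on $Y$ pulls back to the form on $S^\lambda$, so $Y/(Y\cap Y^\perp)\cong D^\lambda$. By naturality of $Z$ and Proposition \ref{duality},
\begin{equation}\label{sandwich}
Y\subseteq Z(D^\mu),\qquad N(D^\mu)=Z(D^\mu)^\perp\subseteq Y^\perp .
\end{equation}
\end{notation}

\begin{proof}[Proof of Corollary \ref{D}]
If $S^\mu=D^\mu$, then $S^\mu\to(S^\mu)^*$ is an isomorphism, and the claim is part 2 of Theorem \ref{C}. This applies when $\mu$ has one row, and when $m<e$, since $\cH_m$ is then semisimple.

If $\lambda$ is $e$-regular, \eqref{sandwich} shows that $D^\lambda$ is a subquotient of $W(D^\mu)$. By Lemma \ref{algebra} and \eqref{regular}, $y_{\lambda'}$ has rank one on both $M(D^\mu)$ and $D^\lambda$. So $D^\lambda$ occurs at most once in $M(D^\mu)$.
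\end{proof}

\section{A chessboard complex}\label{chess}

To prove Theorem \ref{B}, we must show that the inclusions \eqref{sandwich} are equalities. The difficulty is that the vectors of Proposition \ref{garnir} have coefficients in $(S^\mu)^*$. A combination of them may have coefficients in the submodule $D^\mu$, and we need it to bound with these smaller coefficients. We obtain this from the exactness of a subcomplex of $\cC_\bullet$.

\begin{defn}
For an $\cH_m$-module $V$, let $V^{[j]}=\{v\mid t_iv=-v\text{ for all }i<j\}$. For $0\leq j\leq m$, put
\[
\cK_j(V)=\cK^{m,n}_j(V)=M_{m-j,n}(V^{[j]}).
\]
The map $\Phi_j$ restricts to an $\cH_n$-linear map $\partial\colon\cK_j(V)\to\cK_{j-1}(V)$.
\end{defn}

\begin{lem}\label{subcomplex}
The spaces $\cK_j(V)$ form a complex, naturally isomorphic to a subcomplex of $\cC_\bullet(V)$ in a way that extends the inclusion $M(V)\subseteq\cB(V)$.
\end{lem}

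\begin{proof}
Send $[S;v]$ to the cell with one point on each spoke of $S$ and one point on each of $j$ varying leaves. Specify its coefficient as for $\Gamma_j$.

When two adjacent leaves merge, the two possible orders of their points contribute $\pm(1-\tau_i^{\pm1})v$ for some $i<j$, and this is zero. When a leaf tends to $\partial_+$ there is no face. When the leftmost leaf tends to the spokes, the calculation of \eqref{leaf} gives the image of $\pm(u-1)\Phi_j[S;v]$. Rescaling in each degree gives a chain map, which is injective.
\end{proof}

The complex $\cK_\bullet(\cH_m)$ is a deformation of the cochain complex of the $m\times n$ chessboard complex. The next proposition is the corresponding analogue of a connectivity theorem of Bj\"orner, Lov\'asz, Vre\'cica and \v Zivaljevi\'c \cite{BLVZ}. For a Hecke analogue of the complex of injective words, see \cite{Hep}.

\begin{prop}\label{exact}
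If $n\geq2m-1$ and $F$ is a free $\cH_m$-module, then $H_j(\cK_\bullet(F))=0$ for all $j\geq1$.
\end{prop}

We need a lemma about degree zero. For an $\cH_k$-module $V$, write $Q_{k,n}=H_0(\cK^{k,n}_\bullet(V))$. We use the same notation for the restrictions of $V$ to $\cH_{k-1}$. Setting to zero the symbols $[S;v]$ with $n\in S$ gives an $\cH_{n-1}$-linear map $\pr\colon Q_{k,n}\to Q_{k,n-1}$. Its kernel is the image of the $\cH_{n-1}$-linear map
\[
\epsilon\colon Q_{k-1,n-1}\too Q_{k,n},\qquad[S;v]\longmapsto[S\cup\{n\};v].
\]

\begin{lem}\label{detect}
If $n\geq2k+1$, then $\ker(\pr)$ contains no non-zero $\cH_n$-submodule of $Q_{k,n}$.
\end{lem}

\begin{proof}
We use induction on $k$. For $k=0$, the map $\pr$ is the identity of $V$. For $k\geq1$, define $\theta\colon M_{k,n-1}(V)\to M_{k-1,n-3}(V)$ by
\[
\theta[S\cup\{n-1\};v]=[S;v],\qquad\theta[S\cup\{n-2\};v]=-[S;v]\qquad(S\subseteq\{1,\dots,n-3\}),
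\]
and by zero on the other symbols.

If $S\subseteq\{1,\dots,n-3\}$, the terms $i=n-2$ and $i=n-1$ of $\Phi_1[S;v]$ have equal coefficients, so $\theta\Phi_1[S;v]=0$. If $S$ contains exactly one of $n-2$ and $n-1$, then $\theta\Phi_1[S;v]$ is, up to sign, $\Phi_1$ of the symbol with that element removed. If $S$ contains both, it is zero. Hence $\theta$ induces a map $Q_{k,n-1}\to Q_{k-1,n-3}$. From \eqref{action} we obtain
\[
\theta\circ\pr\circ t_{n-1}\circ\epsilon=\pr\circ\pr\colon\ Q_{k-1,n-1}\too Q_{k-1,n-3}.
\]

Let $U\subseteq\ker(\pr)$ be an $\cH_n$-submodule, and put $U'=\epsilon^{-1}(U)$. Then $U'$ is an $\cH_{n-1}$-submodule, $U=\epsilon(U')$, and $\pr(\pr(U'))=0$ by the last formula. Since $n-2\geq2(k-1)+1$, two applications of the inductive hypothesis give first $\pr(U')=0$ and then $U'=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exact}]
We use induction on $m$, the case $m=0$ being trivial. We may take $F=\cH_m$. Put $F'=\cH_{m-1}$. For $v\in F'$ and $1\leq p\leq m$, write $v^p=t_pt_{p+1}\cdots t_{m-1}v$. Then $F=\bigoplus_pF_p$, where $F_p=\{v^p\mid v\in F'\}$, and
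\begin{equation}\label{marked}
t_iv^p=\begin{cases}
(t_iv)^p& i<p-1,\\
v^{p-1}& i=p-1,\\
(u-1)v^p+uv^{p+1}& i=p,\\
(t_{i-1}v)^p& i>p.
\end{cases}
\end{equation}
In particular, $F^{[j]}$ is the direct sum of its intersections with $\bigoplus_{p\leq j}F_p$ and with each $F_p$, $p>j$.

\emph{A subcomplex.} Let $\cK'_j\subseteq\cK_j(F)$ be the $\cH_n$-submodule spanned by the symbols $[S;v^p]$ with $p>j$ and $v\in F'^{[j]}$. Attach to such a symbol the $(p-j)$-th element $b$ of $S$. By \eqref{Phi} and the first, second and fourth lines of \eqref{marked}, $\partial$ preserves $\cK'_\bullet$ and the value of $b$. Moreover, for fixed $b$, the map $[S;v^p]\mapsto[S\smallsetminus\{b\};v]$ commutes with $\partial$. Hence
\[
\cK'_\bullet\cong\bigoplus_{b=1}^n\cK^{m-1,n-1}_\bullet(F').
\]

\emph{The quotient.} Let $j\geq1$. By \eqref{marked}, a vector $\sum_{p\leq j}(v_p)^p$ lies in $F^{[j]}$ exactly when $v_p=(-u)^{p-1}v_1$ for all $p$ and $v_1\in F'^{[j-1]}$. For $i\geq2$, the generator $t_i$ acts on $F_1$ as $t_{i-1}$ and preserves the sum of the other $F_p$. So taking $v_1$ gives $\cH_n$-linear isomorphisms
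\[
\cK_j(F)/\cK'_j\cong\cK^{m-1,n}_{j-1}(F'),
\]
which commute with $\partial$.

\emph{The connecting map.} The inductive hypothesis applies to both $(m-1,n-1)$ and $(m-1,n)$. The long exact sequence therefore shows that $H_j(\cK_\bullet(F))=0$ for $j\geq2$. It also shows that $H_1(\cK_\bullet(F))$ is the kernel of the $\cH_n$-linear connecting map
\[
\delta\colon Q_{m-1,n}\too H_0(\cK'_\bullet)=\bigoplus_{b=1}^nQ_{m-1,n-1},\qquad[S;v]\longmapsto\sum_{i\notin S}[S\cup\{i\};t_c\cdots t_1v^1].
\]
By \eqref{marked}, $t_c\cdots t_1v^1$ equals $u^cv^{c+1}$ modulo $\bigoplus_{p\leq c}F_p$. A component with $b=n$ must have $p=m$. This forces $c=m-1$, so that $i$ lies above $S$, and then $i=n$. Thus the component $b=n$ of $\delta$ is $u^{m-1}\pr$.

It follows that $\ker\delta$ is an $\cH_n$-submodule of $\ker(\pr)$. Since $n\geq2(m-1)+1$, it is zero by Lemma \ref{detect}.
\end{proof}

\begin{prop}\label{descent}
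Suppose that $n\geq2m-1$, and let $V\subseteq F$ with $F$ free. Then $M(V)\cap\partial\cK_1(F)\subseteq N(V)$.
\end{prop}

\begin{proof}
We prove the following statement, for all pairs $V\subseteq F$, by descending induction on $j$: if $x\in\cK_j(V)$ is a boundary in $\cK_\bullet(F)$, then it is a boundary in $\cC_\bullet(V)$. This is trivial for $j\geq m$, and the case $j=0$ is the proposition.

Write $x=\partial y$ with $y\in\cK_{j+1}(F)$. The image $\bar y$ of $y$ in $\cK_{j+1}(F/V)$ is a cycle. By Proposition \ref{exact}, it becomes a boundary once we embed $F/V$ in a free module. By induction, $\bar y=\partial\bar w$ for some $\bar w\in\cC_{j+2}(F/V)$.

Since $\cC_\bullet$ is an exact functor, we may lift $\bar w$ to $w\in\cC_{j+2}(F)$, and then $y-\partial w$ lies in $\cC_{j+1}(V)$. Its boundary is $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If $\mu$ is not $e$-regular, both sides are zero. Otherwise, consider inclusions $D^\mu\subseteq(S^\mu)^*\subseteq F$, where the first is dual to $S^\mu\to D^\mu$ and $F$ is free.

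The space $Y^\perp$ of Notation \ref{Y} is the intersection of $M(D^\mu)$ with the annihilator of $S^\lambda$ in $M((S^\mu)^*)$. By Lemma \ref{algebra} and Proposition \ref{garnir}, this annihilator lies in the $\cH_n$-submodule $\partial\cK_1(F)$. So $Y^\perp\subseteq N(D^\mu)$, by Proposition \ref{descent}.

Together with \eqref{sandwich}, this gives $N(D^\mu)=Y^\perp$ and $Z(D^\mu)=Y$. Therefore
\[
W(D^\mu)\cong Y/(Y\cap Y^\perp)\cong D^\lambda.\qedhere
\]
\end{proof}

\section{Counterexamples}\label{counter}

Assume now that $3\leq e<\infty$, and put
\[
\lambda=(3,\mu),\qquad\mu=(2^{e-1},1^{e-2}),\qquad\eta=(2^{e-2},1^e).
\]
Thus $n=3e-1$ and $m=3e-4$. The partitions $\lambda$ and $\mu$ are $e$-regular, and $\eta$ is not. We will see that $D^\mu\cong S^\eta$. Theorem \ref{C} then supplies cycles coming from the partition $(3,\eta)$, and these give more than $D^\lambda$.

\subsection{Weights.}
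The Jucys--Murphy elements $L_1=1$ and $L_{k+1}=qt_kL_kt_k$ commute, and they are self-adjoint for every contravariant pairing. For a module $X$ and a sequence $\mathbf i$ of residues modulo $e$, let $X_{\mathbf i}$ be the generalised eigenspace on which each $L_k$ has eigenvalue $q^{i_k}$. This is an exact functor of $X$.

The \emph{residue} of the box in row $r$ and column $c$ is $c-r$ modulo $e$. The \emph{residue sequence} of a standard tableau lists the residues of the boxes containing $1,2,\dots$ in turn. We use two further standard facts.

\begin{enumerate}
\item[(H4)] \cite[Theorem 3.32]{Mat} The dimension of $(S^\nu)_{\mathbf i}$ is the number of standard tableaux of shape $\nu'$ with residue sequence $\mathbf i$. (The conjugate appears because our eigenvalues are written as powers of $q=u^{-1}$.) In particular, Specht modules with a common composition factor have the same multiset of residues.
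\item[(H5)] \cite[\S3]{DJ87} The module $S^{\nu'}$ is the twist of $(S^\nu)^*$ by an automorphism of the Hecke algebra. So one is irreducible exactly when the other is.
\end{enumerate}

The isomorphism in the next lemma is an instance of James's regularisation theorem \cite{J}; we give a direct proof.

\begin{lem}\label{simple}
The module $S^\eta$ is irreducible and isomorphic to $D^\mu$.
\end{lem}

\begin{proof}
We have $\eta'=(2e-2,e-2)$. A partition that strictly dominates $\eta'$ has the form $(m-j,j)$ with $0\leq j\leq e-3$. It is obtained by removing fewer than $e$ boxes with consecutive residues starting at $j-1$, and adding as many with consecutive residues starting at $-2$. Since $j-1\not\equiv-2$, the multiset of residues changes. By (H2) and (H4), $S^{\eta'}$ is irreducible. By (H5), $S^\eta\cong D^\nu$ for some $e$-regular $\nu$.

Consider the residue sequence
\[
(0,1,\dots,e-2,\ -1,-1,\ 0,0,\ \dots,\ e-4,e-4,\ e-3).
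\]
In a standard tableau with this sequence, the first $e-1$ entries lie in the first row. Each repeated pair then adds one box to each of the first two rows, since the box $(3,1)$ has residue $-2$. The last entry may go in either row. So the shapes that occur are exactly $\eta'$ and $\mu'=(2e-3,e-1)$.

This weight therefore occurs in $S^\eta\cong D^\nu$, and hence in $S^\nu$. So $\nu\in\{\eta,\mu\}$, and regularity forces $\nu=\mu$.
\end{proof}

\begin{lem}\label{count}
Let $\mathbf i=(0,1,2,\dots,3e-2)$. Consider the standard tableaux with residue sequence $\mathbf i$ whose first row has length $2e-2$ or $2e-1$ and whose third row has length $1$. There are exactly three. Two have shape $(2e-1,e-1,1)$, and one has shape $(2e-2,e,1)$.
\end{lem}

\begin{proof}
The entries $1,\dots,e-1$ lie in the first row, and $e$ lies in the box $(1,e)$ or the box $(2,1)$.

Suppose that $e$ lies in $(1,e)$. The entries up to $2e-1$ are forced into the first row, which is then complete. The entries $2e,\dots,3e-2$ are forced into the second row. The last entry must fill $(3,1)$. This gives one tableau, of shape $(2e-1,e-1,1)$.

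Suppose that $e$ lies in $(2,1)$. The entries up to $2e-2$ are forced into the second row, and $2e-1$ into $(3,1)$. The entry $2e$ cannot go in $(3,2)$, so it goes in $(1,e)$. The entries up to $3e-3$ are then forced into the first row.

The entry $3e-2$ has residue $-3$, and goes in $(1,2e-2)$ or $(4,1)$. In the second case the last entry, of residue $-2$, cannot fill $(1,2e-2)$, and the first row is too short. In the first case the last entry goes in $(1,2e-1)$ or $(2,e)$. This gives one tableau of each of the two shapes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Put $V=S^\eta$. By Lemma \ref{simple}, $V\cong D^\mu\cong V^*$.

The module $M(V)$ has the same composition factors as the sum of the $S^\nu$, where $\nu$ is obtained from $\eta$ by adding three boxes in distinct columns. Indeed, these modules are all specialisations of modules defined for an indeterminate parameter, where the statement is Pieri's rule. The conjugates $\nu'$ are
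\[
(2e-1,e-1,1),\quad(2e-1,e-2,1,1),\quad(2e-2,e-1,1,1),\quad(2e-2,e-2,1,1,1),
\]
and the first of these is $(3,\eta)'$. By (H4) and Lemma \ref{count},
\[
\dim M(V)_{\mathbf i}=2=\dim(S^{(3,\eta)})_{\mathbf i}.
\]
Since $q\neq-1$, part 1 of Theorem \ref{C} gives $Z(V)\cong S^{(3,\eta)}$. Hence $Z(V)_{\mathbf i}=M(V)_{\mathbf i}$, and the same holds for $V^*$.

The pairing \eqref{pairing} restricts to a perfect pairing of the $\mathbf i$-weight spaces. So Proposition \ref{duality} gives $N(V)_{\mathbf i}=0$, and therefore
\[
\dim W(D^\mu)_{\mathbf i}=2 .
\]
On the other hand, $\lambda'=(2e-2,e,1)$, so Lemma \ref{count} gives
\[
\dim(D^\lambda)_{\mathbf i}\leq\dim(S^\lambda)_{\mathbf i}=1 .
\]
Thus $W(D^\mu)\not\cong D^\lambda$. As $\lambda$ is $e$-regular, $D^\lambda$ is irreducible, and it is a composition factor of $W(D^\mu)$ by Corollary \ref{D}. Hence $W(D^\mu)$ is reducible.
\end{proof}

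\end{document}
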